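\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PGL}{\mathrm{PGL}_2(\mathbb{Z})}
\newcommand{\diam}{\operatorname{diam}}

\title[The noble part of the Lagrange spectrum]
{Concentration of dimension and the noble part of the Lagrange spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $k(\alpha)$ be the best constant of Diophantine approximation of $\alpha$, and let $D(\eta)$ be the Hausdorff dimension of $k^{-1}((-\infty,\eta])$. We determine all $\eta>3$ for which $k^{-1}(\eta)$ has dimension $D(\eta)$. They are the limits of Markov values of sequences that are eventually equal to $1$ in both directions, and they are also the points near which $D$ is not constant. At these points $k^{-1}(\eta)$ has infinite $D(\eta)$-dimensional Hausdorff measure. At every other point its dimension is at most $\min\{1/5,\,2D(\eta)/3\}$.
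\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quality of the rational approximations of an irrational number $\alpha$ is measured by
$$k(\alpha)=\limsup_{q\to\infty}\ \max_{p\in\mathbb Z}\,|q(q\alpha-p)|^{-1}.$$
The finite values of $k$ form the \emph{Lagrange spectrum} $L$. The finite values of $\sqrt{b^2-4ac}/\inf_{\mathbb Z^2\setminus\{0\}}|ax^2+bxy+cy^2|$, as the form runs over the indefinite real binary quadratic forms, make up the \emph{Markov spectrum} $M$.

Both sets have a symbolic description, due to Perron \cite{P}. Let $\mathbb N=\{1,2,\dots\}$. For $\theta=(a_i)_{i\in\mathbb Z}\in\mathbb N^{\mathbb Z}$ write
$$\lambda_i(\theta)=[a_i;a_{i+1},a_{i+2},\dots]+[0;a_{i-1},a_{i-2},\dots],\qquad m(\theta)=\sup_{i\in\mathbb Z}\lambda_i(\theta).$$
Then $k([a_0;a_1,\dots])=\limsup_{i\to+\infty}\lambda_i(\theta)$, and $M$ is the set of finite \emph{Markov values} $m(\theta)$. The spectra are closed and $L\subset M$. Below $3$ they consist of the same discrete sequence, found by Markov \cite{Ma}. They contain a half-line by a theorem of Hall \cite{H}, and Freiman \cite{F} showed that the largest one is $[c_F,\infty)$, where $c_F=4.5278\dots$

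Let $HD$ denote Hausdorff dimension and $\cH^s$ the $s$-dimensional Hausdorff measure. Moreira \cite{M1} proved that
$$D(\eta):=HD(k^{-1}((-\infty,\eta]))=HD(k^{-1}((-\infty,\eta)))$$
is a continuous function with values in $[0,1)$, positive exactly for $\eta>3$, and that
$$d(\eta):=HD(L\cap(-\infty,\eta))=\min\{1,2D(\eta)\},\qquad d(\sqrt{12})=1.$$
He asked whether the local dimension
$$d_{loc}(\eta):=\lim_{\epsilon\to0}HD(L\cap(\eta-\epsilon,\eta+\epsilon))$$
is non-decreasing on the set $L'$ of accumulation points of $L$.

We say that the dimension \emph{concentrates} at $\eta$ if $HD(k^{-1}(\eta))=D(\eta)$. Moreira and Villamil \cite{MV1} proved that this happens on the closure of the interior of $L$, and that $D$ is strictly increasing on the interior of $L$. Their theorem has been extended in three directions. Erazo, Jeffreys and Moreira \cite{EJM} obtained concentration, strict monotonicity and $d_{loc}=d$ at the points of $L'$ in thirteen explicit intervals between $3.05082$ and $4.5279$. Villamil \cite{V} showed that the dimension concentrates at the points $\min D^{-1}(s)$, $0<s<1$, and that up to a countable set there are no other such points above $3$; he also proved an analogous statement for $d_{loc}$. Finally, in a small neighbourhood of $3$, Moreira and Villamil \cite{MV2} obtained concentration and strict monotonicity outside subsets of $L$ of smaller dimension.

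In this paper we give a necessary and sufficient condition, valid for every $\eta>3$. Call a sequence $\theta\in\mathbb N^{\mathbb Z}$ \emph{noble} if all but finitely many of its entries are equal to $1$. Such sequences correspond to the forms whose two roots are equivalent to the golden ratio. Let $\xi$ be the constant sequence $(1)_{i\in\mathbb Z}$, and define the \emph{noble part} of the spectra by
$$\cN:=\overline{\{m(\theta):\ \theta\text{ is noble},\ \theta\neq\xi\}}.$$
Our main result is the following.

\begin{theorem}\label{main}
For every $\eta>3$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\eta\in\cN$;
\item[(ii)] $HD(k^{-1}(\eta))=D(\eta)$;
\item[(iii)] $\cH^{D(\eta)}(k^{-1}(\eta)\cap U)=\infty$ for every nonempty open interval $U$;
\item[(iv)] $D(a)<D(b)$ whenever $a<\eta<b$;
\item[(v)] $d_{loc}(\eta)=d(\eta)$.
\end{enumerate}
\end{theorem}

Thus the dimension concentrates at both endpoints of every bounded plateau of $D$ and at none of its interior points, so the countable set left in \cite{V} is decided. The second theorem says that outside $\cN$ a definite amount of dimension is lost.

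\begin{theorem}\label{gap}
If $\eta>3$ and $\eta\notin\cN$, then
$$HD(k^{-1}(\eta))\le\min\Big\{\frac15,\ \frac23D(\eta)\Big\}.$$
Moreover, $HD(k^{-1}(L\setminus\cN))\le1/5$ and $HD(L\setminus\cN)\le2/5$, and for $0<\epsilon\le3/32$ one has
$$HD\big((L\setminus\cN)\cap(3,3+\epsilon)\big)\le\frac{2\log2}{\log(6/\epsilon)}.$$
\end{theorem}

In particular, the closed set $\cN$ contains every point where $d_{loc}>2/5$. It therefore contains the closure of the interior of $L$, and the theorem of \cite{MV1} follows. By Theorem \ref{main}, $\cN$ also contains the points of $L'$ in the intervals of \cite{EJM}.

Conditions (ii) and (iv) show that $\cN\subset L'$. We have not been able to decide whether $\cN=L'$. Since $d_{loc}$ is non-decreasing on $L'$ if and only if $d_{loc}=d$ there \cite{EJM}, Theorem \ref{main} makes this equality equivalent to a positive answer to Moreira's question, and also to concentration at every point of $L'$.

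As in \cite{MV1}, the proof rests on showing that a subhorseshoe which does not connect with $\xi$ has small dimension. Estimates of this kind go back to Matheus and Moreira \cite{MM}; see also \cite{MMPV}. The bound in \cite{MV1} is $0.49$ for the unstable Cantor set, which is useful only where $D$ is larger than that. We need a bound below $D(t)$ for all $t>3$, although $D(t)\to0$ as $t\to3$. We obtain it by moving each branching of the Cantor set to the cusp. There the past of the orbit must lie very close to the limit set of the Markov fractions, and a nearby limit point provides a way to reach $\xi$. This replaces the renormalization of words used near $3$ in \cite{MV2} and gives explicit constants.

\section{Preliminaries}

\subsection{Continued fractions and Gauss--Cantor sets}

For a word $w=(a_1,\dots,a_n)$ of positive integers, let $w^T$ be the reversed word and $q(w)$ the denominator of $[0;a_1,\dots,a_n]$. For $z\in[0,1]$ put $\psi_w(z)=[0;a_1,\dots,a_{n-1},a_n+z]$, and let $I(w)=\psi_w([0,1])$. We have $|\psi_w'(z)|=(q(w)+z\,q(a_1,\dots,a_{n-1}))^{-2}$ and $q(w^T)=q(w)$. Also,
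\begin{equation}\label{dist}
\begin{gathered}
(2q(w))^{-2}\le|\psi_w'|\le q(w)^{-2}\le1,\\
q(w)q(w')\le q(ww')\le2q(w)q(w').
\end{gathered}
\end{equation}
If two sequences agree in the positions $-n,\dots,n$, their values of $\lambda_0$ differ by at most $2^{1-n}$. At an entry equal to $1$ we always have $\lambda_i<3$.

Let $C_N$ be the set of irrational numbers in $[0,1]$ whose partial quotients are at most $N$. There is $c(N)>0$ such that, if $w$ is the longest common prefix of two distinct points $\alpha,\alpha'\in C_N$, then
\begin{equation}\label{sep}
|\alpha-\alpha'|\ge c(N)\,q(w)^{-2};
\end{equation}
see \cite[Lemma A.1]{M1}. We will use the numbers
\begin{align*}
v_0&=[0;3,\overline{2,1}]=0.2970\dots, & v_1&=[0;\overline{2,1}]=0.3660\dots,\\
v_2&=[0;2,\overline{2,1}]=0.4226\dots, & v_3&=[0;1,\overline{1,2}]=0.5773\dots,\\
v_4&=[0;1,1,\overline{1,2}]=0.6339\dots, & v_5&=[0;1,2,\overline{2,1}]=0.7029\dots,\\
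v_6&=[0;\overline{1,2}]=0.7320\dots
\end{align*}
The points of $C_2$ beginning with $(2)$, $(1,1)$ and $(1,2)$ lie in $[v_1,v_2]$, $[v_3,v_4]$ and $[v_5,v_6]$, respectively.

Let $\cB$ be a finite set of at least two words, none of which is a prefix of another. The \emph{Gauss--Cantor set} $K(\cB)$ consists of the numbers $[0;w_1,w_2,\dots]$ with all $w_j\in\cB$. If $J\subset[0,1]$ is an interval containing $K(\cB)$, then by \cite[Chapter 9]{Fa1}
\begin{equation}\label{ifs}
\sum_{w\in\cB}\inf_J|\psi_w'|^s\ge1\quad\Longrightarrow\quad HD(K(\cB))\ge s.
\end{equation}
Gauss--Cantor sets are non-essentially affine \cite{M1}, so Moreira's dimension formula \cite{M2} applies to them.

\begin{theorem}[Moreira]\label{formula}
If $K$ is a Gauss--Cantor set and $g$ is a $C^1$ function whose two partial derivatives do not vanish on $K\times K$, then $HD(g(K\times K))=\min\{1,2HD(K)\}$.
\end{theorem}

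\subsection{Subhorseshoes}

For a compact shift-invariant set $X\subset\mathbb N^{\mathbb Z}$ put
$$K(X)=\{[0;a_1,a_2,\dots]:(a_i)\in X\},\qquad D_u(X)=HD(K(X)),$$
and let $X^T$ be the set of reversed sequences. Let $\Sigma_t=\{\theta:m(\theta)\le t\}$ and $K_t=K(\Sigma_t)$. It is part of the theorem of \cite{M1} that
$$D(t)=HD(K_t).$$

By a \emph{subhorseshoe} we mean an irreducible subshift of finite type on a finite subset of $\mathbb N$. Periodic orbits are allowed. The next facts are standard consequences of Bowen's formula and of the full support of equilibrium states; see \cite{B}, \cite[Chapter 4]{PT} and \cite[Section 3.3]{MV1}.

\begin{lemma}\label{bowen}
Let $X$ be a subhorseshoe.
\begin{enumerate}
\item[(a)] The box dimension of $K(X)$ is $D_u(X)$. This number is the zero of the strictly decreasing function
$$s\mapsto\lim_{j\to\infty}\frac1j\log\sum_w q(w)^{-2s},$$
where $w$ runs over the words of length $j$ that occur in $X$. In particular, $D_u(X^T)=D_u(X)$.
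\item[(b)] If $X'$ is a subhorseshoe and $X'\subsetneq X$, then $D_u(X')<D_u(X)$.
\end{enumerate}
\end{lemma}

A subshift of finite type $P$ has finitely many irreducible components, which are subhorseshoes. Every point of $P$ shares a right tail with a point of one of them, so $D_u(P)$ is the largest value of $D_u$ on a component.

\subsection{Pairs of endpoints and Markov fractions}

Let $x\ne y$ be irrational. For $r=p/q\in\mathbb Q\cup\{\infty\}$ in lowest terms, with $\infty=1/0$, put
$$\lambda_r(x,y)=\frac{|x-y|}{|qx-p|\,|qy-p|},\qquad m(x,y)=\sup_r\lambda_r(x,y).$$
Thus $\lambda_\infty(x,y)=|x-y|$, and for finite $r$
\begin{equation}\label{lr}
\lambda_r(x,y)=\frac1{q^2}\Big|\frac1{r-x}-\frac1{r-y}\Big|.
\end{equation}
For $g\in\PGL$ we have $\lambda_{gr}(gx,gy)=\lambda_r(x,y)$.

The pair $(x,y)$ is \emph{reduced} if $-1<x<0$ and $y>1$. It then determines a sequence $\theta(x,y)=(a_i)$ through $y=[a_0;a_1,\dots]$ and $-x=[0;a_{-1},a_{-2},\dots]$. Perron's formula \cite{CF} says that $m(x,y)=m(\theta(x,y))$. For $i<0$, the number $\lambda_i(\theta(x,y))$ equals $\lambda_r(x,y)$ with $r=-[0;a_{-1},\dots,a_{i+1}]\in[-1,0]$.

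Every pair is equivalent under $\PGL$ to a reduced one. By Serret's theorem, the left tail of the resulting sequence depends only on the orbit of $x$, and its right tail only on the orbit of $y$.

The set $\cF$ of \emph{Markov fractions} is obtained from the integers by repeatedly inserting
$$\frac{p_1q_1+p_2q_2}{q_1^2+q_2^2}$$
between neighbours $p_1/q_1$ and $p_2/q_2$. It contains $1/2$ and is invariant under the maps $z\mapsto\pm z+n$, $n\in\mathbb Z$. For $r=p/q\in\cF$ put
$$d_q=\frac{3-\sqrt{9-4/q^2}}2,\qquad r^\pm=r\pm d_q.$$
Note that $d_q(3-d_q)=q^{-2}$ and $d_q\le d_1=0.3819\dots$

\begin{theorem}\label{fractions}
\begin{enumerate}
\item[(a)] The intervals $(r^-,r^+)$, $r\in\cF$, are pairwise disjoint and cover $\mathbb Q$. Their endpoints are accumulation points of $\cF$.
\item[(b)] For $r=p/q\in\cF$, the numbers $r^+$ and $r^-+3$ are conjugate quadratic irrationals, and $m(r^+,r^-+3)=\sqrt{9-4/q^2}$.
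\end{enumerate}
\end{theorem}

Part (a) is in \cite[Section 4.8]{Sp}, and goes back to Dr\'ezet \cite{Dr} in another language. Part (b) is Markov's theorem: up to a map $z\mapsto\pm z+n$, these two numbers are the roots of a Markov form \cite[Chapter II]{Ca}.

We write $\gamma_r$ for the periodic orbit determined by $(r^+,r^-+3)$. Since $0^-+3=[2;\overline1]$, we have $\gamma_0=\{\xi\}$. Let
$$S=\mathbb R\setminus\bigcup_{r\in\cF}(r^-,r^+).$$
By (a), every $x\in S$ is irrational and is a limit of Markov fractions $r$ whose denominators tend to infinity. Hence it is also the limit of the corresponding points $r^-$ and $r^+$. Passing to the limit in (b), one rational at a time, gives
\begin{equation}\label{three}
m(x,x+3)\le3\qquad\text{for all }x\in S.
\end{equation}

\begin{lemma}\label{perturb}
Let $x\in(-1,0)$ be irrational, let $x_0\in S\cap(-1,0)$, and put $\theta=\theta(x,x_0+3)$. Then $\lambda_i(\theta)\le3+|x-x_0|$ for all $i\ge0$. If $x\in S$, this holds for all $i\in\mathbb Z$.
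\end{lemma}

\begin{proof}
The sequences $\theta$ and $\theta(x_0,x_0+3)$ agree in the positions $i\ge0$. Their pasts are the numbers $-x$ and $-x_0$, and the maps $\psi_w$ are $1$-Lipschitz. So the first claim follows from \eqref{three}. If $x\in S$, compare $\theta$ with $\theta(x,x+3)$ in the same way. These two sequences agree in the positions $i\le0$, and $[0;a_1,a_2,\dots]$ equals $x_0+1$ for the first and $x+1$ for the second.
\end{proof}

\section{Proof of the main theorems}

\subsection{Connection of subhorseshoes}

Fix $t>3$. Let $\Gamma(t,n)$ be the following finite graph. Its vertices are the words of length $2n$ with entries at most $t$. Its edges are the words of length $2n+1$ with entries at most $t$ such that the supremum of $\lambda_0$, over all sequences having that word as central block, is less than $t$. Each edge goes from its prefix to its suffix. The set of edges is invariant under reversal.

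Let $P(t,n)$ be the subshift of bi-infinite paths in $\Gamma(t,n)$. These subshifts increase with $n$, and $\max m<t$ on each of them. If $t'<t$, then $\Sigma_{t'}\subset P(t,n)$ for large $n$. Let $Y(t,n)$ be the irreducible component of $P(t,n)$ that contains $\xi$. It contains every subhorseshoe $X$ with $\xi\in X\subset P(t,n)$.

The following is a one-sided form of the notion of connection of \cite{MV1}.

\begin{definition}
Let $X$ and $X'$ be subhorseshoes on which $\max m<t$. We write $X\to_tX'$ if some sequence $\theta$ with $m(\theta)<t$ shares a left tail with a point of $X$ and a right tail with a point of $X'$. We say that $X$ \emph{connects with $\xi$ before $t$} if $X\subset Y(t,n)$ for some $n$.
\end{definition}

Finitely many subhorseshoes and sequences with $\max m<t$ lie in a single $P(t,n)$. By concatenating paths in $\Gamma(t,n)$ we see that $\to_t$ is transitive. For the same reason, if $X\to_t\xi$ and $\xi\to_tX$, then $X$ connects with $\xi$ before $t$.

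\begin{definition}
An irrational number $y$ is \emph{$t$-free} if a tail of its continued fraction is a right tail of a point of a subhorseshoe $X$ with $X\to_t\xi$. An irrational number $x$ is \emph{$t$-trapped} if $m(x,y)\ge t$ for every $t$-free $y\ne x$.
\end{definition}

Both properties are invariant under $\PGL$.

\begin{lemma}\label{free}
For every $t>3$ and $r\in\cF$, the number $r^-$ is $t$-free. In particular, so are the numbers whose expansion ends in $\overline1$ or in $\overline2$. If $t>\sqrt{12}$, every number whose partial quotients eventually belong to $\{1,2\}$ is $t$-free.
\end{lemma}

\begin{proof}
We may assume that $-1<r\le0$. By Theorem \ref{fractions}(a), there are Markov fractions $r=r_0<r_1<\dots<r_j=0$ with $r_{i+1}^--r_i^+<t-3$ for all $i<j$. Lemma \ref{perturb} gives $m(r_i^+,r_{i+1}^-+3)<t$, so $\gamma_{r_i}\to_t\gamma_{r_{i+1}}$. Hence $\gamma_r\to_t\xi$, and $r^-$ is $t$-free.

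The tails $\overline1$ and $\overline2$ correspond to $r=0$ and $r=1/2$. For the last claim, take $X=\{1,2\}^{\mathbb Z}$, on which $\max m=\sqrt{12}$.
\end{proof}

A \emph{loop} of $\Gamma(t,n)$ is a word $w$ such that $1^{2n}w$ is a path ending at the vertex $1^{2n}$. Loops can be concatenated freely. In a concatenation of loops preceded by $1^{2n}$, we have $\lambda_i<t$ at every entry, whatever surrounds it.

\begin{lemma}\label{loops}
If $0<s<D_u(Y(t,n))$, there is a finite set $\cB$ of loops of $\Gamma(t,n)$, all of the same length, such that
$$\sum_{w\in\cB}(2q(w))^{-2s}\ge2.$$
In particular, $HD(K(\cB))\ge s$.
\end{lemma}

\begin{proof}
The component is irreducible and contains $\xi$. So there is $J$ such that every word occurring in it becomes a loop after we add exactly $J$ suitable letters on each side. This multiplies $q(w)$ by a bounded factor. By Lemma \ref{bowen}(a), the sum of $q(w)^{-2s}$ over the words of length $j$ tends to infinity with $j$, so a large $j$ gives $\cB$. The last claim follows from \eqref{dist} and \eqref{ifs}.
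\end{proof}

\subsection{Dimension estimates}

Define the non-decreasing function
$$\delta(t)=\begin{cases}
\log2\big/\log\dfrac6{t-3}&\text{if }3<t\le3+\frac3{32},\\[2mm]
1/6&\text{if }3+\frac3{32}<t\le3.8,\\
1/5&\text{if }3.8<t\le4.6,\\
1/3&\text{if }t>4.6.
\end{cases}$$
We prove in Appendix \ref{app} that
\begin{equation}\label{twothirds}
\delta(t)\le\tfrac23D(t)\qquad\text{for all }t>3.
\end{equation}
The main estimate of the paper is the following.

\begin{proposition}\label{thin}
Let $t>3$ and let $x$ be $t$-trapped. If $F$ is a compact set of irrational numbers different from $x$, and $m(x,y)<t$ for all $y\in F$, then $HD(F)\le\delta(t)$.
\end{proposition}

For $E\subset F$ write $|E|_x=\diam\{1/(y-x):y\in E\}$. We will split every compact set $E\subset F$ with at least two points into compact sets $E_+$ and $E_-$ such that the ratios $\rho_\pm=|E_\pm|_x/|E|_x$ satisfy
\begin{equation}\label{goal}
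\rho_+^{\delta(t)}+\rho_-^{\delta(t)}\le1,\qquad\rho_\pm\le1/8.
\end{equation}
Repeating the splitting gives arbitrarily fine covers of $F$ with bounded $\delta(t)$-sums, which proves the proposition.

We first describe the splitting. Let $J$ be the smallest closed arc of $(\mathbb R\cup\{\infty\})\setminus\{x\}$ that contains $E$. Choose $p/q\in J$ for which $|qx-p|$ is least, and send it to $\infty$ by an element of $\PGL$. This multiplies all the numbers $|qx-p|$ by one constant. It changes the coordinate $1/(y-x)$ by an affine map, so the ratios in \eqref{goal} are not affected. After a further map $z\mapsto\pm z+n$ we may assume that $x=-u$ with $0<u<1/2$.

Now $|qx-p|$ equals $1$ at $\infty$ and is smaller than $1$ at $0$ and at $-1$. By minimality these two points are not in $J$. Hence the complement of $J$ is an interval $(y_-,y_+)$ with
$$y_\pm\in E,\qquad y_-<-1,\qquad y_+>0.$$
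We put $E_+=E\cap(0,\infty)$ and $E_-=E\cap(-\infty,-1)$.

The reflection $z\mapsto-1-z$ exchanges the two sides. To treat them together, set
\begin{gather*}
B_+=E_+,\qquad B_-=-1-E_-,\qquad u_+=u,\qquad u_-=1-u,\\
A_\pm=u_\pm+\min B_\pm,\qquad\Delta_\pm=\diam B_\pm.
\end{gather*}
For $b\in B_\pm$ we have $b+u_\pm\le m(-u_\pm,b)<t$, so $A_\pm+\Delta_\pm<t$. Moreover,
$$|E|_x=\frac1{A_+}+\frac1{A_-},\qquad|E_\pm|_x=\frac1{A_\pm}-\frac1{A_\pm+\Delta_\pm}.$$
Since $A_\mp<t$, it follows that
\begin{equation}\label{ratio}
\rho_\pm\le\frac{\Delta_\pm}{(A_\pm+\Delta_\pm)(1+A_\pm/t)}\le\frac{t-A_\pm}{t+A_\pm}.
\end{equation}

The next lemma is a form of the monotonicity argument used in \cite{MM,MMPV,MV1,EJM}.

\begin{lemma}\label{window}
Fix a sign. If $\nu>1$ is $t$-free and $\sup_{i\ge0}\lambda_i(\theta(-u_\pm,\nu))<t$, then $\nu<\min B_\pm$.
\end{lemma}

\begin{proof}
We treat the sign $+$; the other case follows by reflection. Suppose that $\nu\ge y_+$, so that $\nu\in J$. Let $r\in[-1,0]$ be rational. As $r\notin J$, formula \eqref{lr} shows that $y\mapsto\lambda_r(x,y)$ is the absolute value of a function which is monotone along $J$. Therefore
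$$\lambda_r(x,\nu)\le\max\{m(x,y_+),m(x,y_-)\}<t.$$
This bounds $\lambda_i(\theta(x,\nu))$ for all $i<0$. With the hypothesis we get $m(x,\nu)<t$, which is impossible because $x$ is $t$-trapped.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
We verify \eqref{goal} in four steps. Write $\epsilon=t-3$.

\smallskip
\emph{Step 1: an estimate for $t\le3.8$, and the case $\epsilon\le3/32$.}
We claim that there is $x_0\in S\cap(-1,0)$ with $|x-x_0|<\epsilon/5$. This is clear if $x\in S$. Otherwise $x\in(r^-,r^+)$ for some $r=p/q\in\cF\cap[-1,0]$. Put $\zeta=|x-r|<d_q$. One of the points $y_\pm$, say $y$, is separated from $x$ by $r$, and $|y-r|<t-\zeta$. By \eqref{lr},
$$t>\lambda_r(x,y)>\frac1{q^2}\Big(\frac1\zeta+\frac1{t-\zeta}\Big).$$
That is, $\zeta(t-\zeta)>q^{-2}=d_q(3-d_q)$, or equivalently $\epsilon\zeta>(d_q-\zeta)(3-d_q-\zeta)$. Hence
$$d_q-\zeta<\frac{\epsilon\,d_1}{3-2d_1}<\frac\epsilon5,$$
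and we take for $x_0$ the endpoint of $(r^-,r^+)$ nearest to $x$.

Put $\kappa=x_0-x$. The point $x_0$ is a limit of points $\tilde r^-$ with $\tilde r\in\cF$. When $\tilde r^-$ is close to $x_0$, Lemmas \ref{perturb} and \ref{free} show that Lemma \ref{window} applies to $\nu=\tilde r^-+3$ with the sign $+$. In the limit we get $\min B_+\ge x_0+3$. The same argument applies to the other side with $-1-x_0\in S$. Thus
\begin{equation}\label{nearthree}
A_+\ge3+\kappa,\qquad A_-\ge3-\kappa,\qquad|\kappa|<\epsilon/5.
\end{equation}
Since $|E_\pm|_x\le1/A_\pm-1/t$, we obtain
$$\rho_++\rho_-\le1-\frac{2/t}{1/A_++1/A_-}\le1-\frac{9-\kappa^2}{3t}=\frac{3\epsilon+\kappa^2}{3(3+\epsilon)}\le\frac\epsilon3.$$
If $\epsilon\le3/32$, concavity gives $\rho_+^{\delta(t)}+\rho_-^{\delta(t)}\le2(\epsilon/6)^{\delta(t)}=1$, and \eqref{goal} holds.

By \eqref{nearthree} we also have $\min B_\pm>1.8$ for $t\le3.8$. So in the next two steps the pairs $(-u_\pm,b)$, $b\in B_\pm$, are reduced.

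\smallskip
\emph{Step 2: the case $3+3/32<t\le\sqrt{12}$.}
A sequence whose largest entry is $c\ge3$ has Markov value above $c+2/(c+1)\ge3.5$. So all entries are now $1$ or $2$. Therefore $u_+\in[v_1,v_2]$, $u_-\in[v_3,v_4]$ and $B_\pm\subset2+C_2$. Consider the $t$-free numbers
\begin{align*}
\nu_1&=[2;\overline2]=2.4142\dots,&\nu_2&=[2;1,1,\overline2]=2.5857\dots,\\
\nu_3&=[2;\overline1]=2.6180\dots,&\nu_4&=[2;1,\overline2]=2.7071\dots
\end{align*}
For $i\ge1$, the value $\lambda_i(\theta(-u_\pm,\nu_j))$ is at most $\nu_1+v_4<3.05$ if $j\le3$, and at most $\nu_1+v_6<3.15$ if $j=4$. Also $\nu_1+u_-<3.05$ and $\nu_3+u_+<3.05$. Lemma \ref{window} gives $\min B_->\nu_1$ and $\min B_+>\nu_3$. In particular, $A_\pm>2.98$.

Suppose that $t\le3.15$. Then $\max B_-<3.15-v_3<2+v_3$, so $B_-\subset(\nu_1,2+v_2]$. Hence $\Delta_-<0.009$, while $\Delta_+<2+v_6-\nu_3<0.115$.

Suppose that $t>3.15$. As $\nu_4+u_+<3.15$, Lemma \ref{window} gives $\min B_+>\nu_4$, so $\Delta_+<0.025$. If $\max B_-\ge\nu_2$, then $\nu_2+u_-<t$, and the lemma gives $\min B_->\nu_2$. So $B_-$ is contained in $(\nu_1,\nu_2)$ or in $(\nu_2,2+v_6]$, and $\Delta_-<0.172$.

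In both cases one of $\Delta_\pm$ is below $0.025$ and the other is below $0.172$. By \eqref{ratio}, $\rho_\pm\le\Delta_\pm/5.5$. Since $0.025/5.5<0.41^6$ and $0.172/5.5<0.57^6$, we get \eqref{goal}.

\smallskip
\emph{Step 3: the case $\sqrt{12}<t\le3.8$.}
We show that $F$ has at most one point; compare \cite{EJM}. All entries are at most $3$. No $3$ is adjacent to a $1$, because that would give a value above $3+5/9+1/4>3.8$.

As $u_->1/2$, for $b\in B_-$ the sequence $\theta(-u_-,b)$ has $a_{-1}=1$. Put $\nu=[2;\overline{1,2}]$. If $b>\nu$ or $u_->v_6$, the first difference between the expansions would produce a $3$ adjacent to a $1$. Hence $b\le\nu$ and $u_-\le v_6$. The map $z\mapsto[0;1,2+z]$ is increasing and fixes $v_6$, so
$$\lambda_i(\theta(-u_-,\nu))\le\nu+v_6=\sqrt{12}<t\qquad\text{for all }i\ge0.$$
As $\nu$ is $t$-free, Lemma \ref{window} gives $\nu<\min B_-$, a contradiction.

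\smallskip
\emph{Step 4: the case $t>3.8$.}
Call \emph{test points} the numbers $n+v_j$ with $n\ge2$ and $1\le j\le6$, and the numbers $n+v_0$ with $n\ge3$. They are $t$-free. For a test point $\nu$ and $i\ge1$,
$$\lambda_i(\theta(-u_\pm,\nu))\le\max\{3+v_6,\ 3+v_1+1/3\}<3.74.$$
Put $e_\pm=t-u_\pm>2.8$. By Lemma \ref{window}, every test point smaller than $e_\pm$ is smaller than $\min B_\pm$. Hence, for each sign, there are consecutive test points $\nu<\nu'$ with
$$B_\pm\subset(\nu,e_\pm),\qquad e_\pm\le\nu'.$$
The interval $(\nu,\nu')$ is of one of three types:
\begin{enumerate}
\item[(I)] it has length less than $0.07$;
\item[(II)] it is $(n+v_2,n+v_3)$, of length less than $0.155$;
\item[(III)] it is $(n-1+v_6,n+v_0)$, of length less than $0.566$.
\end{enumerate}
In particular $t-A_\pm<0.566$, and \eqref{ratio} gives
\begin{equation}\label{crude}
\rho_\pm<\frac{0.566}{2t-0.566}<\frac18.
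\end{equation}
This proves \eqref{goal} for $t>4.6$.

Now let $t\le4.6$. All entries are at most $4$. No $4$ is adjacent to a $1$, because that would give a value above $4+1/2+1/5$. So $u_\pm$ and the fractional parts of the points of $B_\pm$ lie in $(0.22,0.8)$.

Say that $B_\pm$ \emph{jumps} if it has points on both sides of an integer. If it does not jump, then $\Delta_\pm<0.155$ in all three types, and \eqref{ratio} gives $\rho_\pm<0.155/(3.23\cdot1.85)<1/32$. So \eqref{goal} holds if neither set jumps.

Suppose that $B_\sigma$ jumps over the integer $n$, and let $\tau$ be the sign opposite to $\sigma$. Then $B_\sigma$ is of type (III), $n\in\{3,4\}$, and $n+0.22<e_\sigma<n+0.3$. Also $e_\tau=2t-1-e_\sigma=e_\sigma+2u_\sigma-1$. We claim that
\begin{equation}\label{jump}
t>3.95,\qquad3.6<e_\tau<3.98.
\end{equation}
If $n=4$, then $t=e_\sigma+u_\sigma>4.44$, and $3.66<e_\tau<8.2-4.22=3.98$.

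If $n=3$, then $B_\sigma$ contains a point of $([2;\overline{1,2}],3)$. Its expansion contains a block $2,1,c$ with $c\ge3$. Either $t>4$, or all entries are at most $3$. In the second case we use $\min C_3>0.26$ to see that the value at $c$ exceeds $3+0.69+0.26=3.95$. So $t>3.95$, and $6.9-3.3<e_\tau<3.3+0.6$. This proves \eqref{jump}.

By \eqref{jump}, either $B_\tau$ is of type (I) or $B_\tau\subset(3+v_6,3.8)$. In both cases $\Delta_\tau<0.07$ and $t-A_\tau<0.25$. Now \eqref{ratio} and \eqref{crude} give
$$\rho_\tau<\frac{0.07}{3.7\cdot1.93}<\Big(\frac25\Big)^5,\qquad\rho_\sigma<\frac{0.566}{7.334}<\Big(\frac35\Big)^5,$$
and \eqref{goal} follows.
\end{proof}

\begin{corollary}\label{small}
Let $t>3$ and let $X$ be a subhorseshoe on which $\max m<t$. If $X$ does not connect with $\xi$ before $t$, then $D_u(X)\le\delta(t)$.
\end{corollary}

\begin{proof}
One of the relations $X\to_t\xi$ and $\xi\to_tX$ fails. The second is equivalent to $X^T\to_t\xi$, and $D_u(X^T)=D_u(X)$. So we may assume that the first one fails.

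Fix the past $(a_i)_{i<0}$ of a point of $X$, and put $x=-[0;a_{-1},a_{-2},\dots]$. By transitivity of $\to_t$, the number $x$ is $t$-trapped. Proposition \ref{thin} applies to the compact set $F$ of numbers $[a_0;a_1,\dots]$ that complete this past to a point of $X$. As $X$ is of finite type, $K(X)$ is the union of finitely many sets $\{1/y:y\in F\}$ of this kind.
\end{proof}

\begin{corollary}\label{carries}
For every $t>3$ one has $D(t)=\sup_nD_u(Y(t,n))$.
\end{corollary}

\begin{proof}
The inequality $\ge$ is clear. By \eqref{twothirds} and the continuity of $D$, we have $D(t')>\delta(t)$ for all $t'<t$ close to $t$. Choose $n$ with $\Sigma_{t'}\subset P(t,n)$. Some component $X$ of $P(t,n)$ has $D_u(X)\ge D(t')>\delta(t)$. By Corollary \ref{small}, it lies in some $Y(t,n')$. Now let $t'\to t$.
\end{proof}

\subsection{The plateaux of $D$}

\begin{proposition}\label{plateau}
Let $3<a<b$. If $(a,b)\cap\cN\neq\emptyset$, then $D(a)<D(b)$. If $(a,b)\cap\cN=\emptyset$, then $D(a)=D(b)$ and
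$$HD(k^{-1}((a,b)))\le\delta(b),\qquad HD(L\cap(a,b))\le2\delta(b).$$
\end{proposition}

\begin{proof}
Suppose that $\theta$ is noble and $a<m(\theta)<b$. Take $c\in(a,m(\theta))$ and $n$ with $\Sigma_a\subset P(c,n)$. Every $Y(a,j)$ is contained in $Y(c,n)$, so $D(a)\le D_u(Y(c,n))$ by Corollary \ref{carries}. For large $n'$, the subhorseshoe $Y(b,n')$ contains both $Y(c,n)$ and $\theta$, whereas $\theta\notin Y(c,n)$. Lemma \ref{bowen}(b) gives
$$D(a)\le D_u(Y(c,n))<D_u(Y(b,n'))\le D(b).$$

Suppose now that $(a,b)\cap\cN=\emptyset$. Noble sequences are dense in $Y(b,n)$. Their Markov values are less than $b$, hence at most $a$. As $\Sigma_a$ is closed,
\begin{equation}\label{inside}
Y(b,n)\subset\Sigma_a\qquad\text{for all }n.
\end{equation}
Corollary \ref{carries} then gives $D(b)=D(a)$.

Let $a<k(\alpha)<b$. For some $n$, a tail of the expansion of $\alpha$ is a path in $\Gamma(b,n)$. So a further tail is a right tail of a point of a component $X$ of $P(b,n)$. By compactness, $k(\alpha)=\lambda_0(\theta)$ for some $\theta\in X$. Since $k(\alpha)>a$, \eqref{inside} shows that $X$ does not connect with $\xi$ before $b$. Hence $D_u(X)\le\delta(b)$.

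The number $\alpha$ lies in the image of $K(X)$ under an element of $\PGL$, and $k(\alpha)\in\mathbb N+K(X)+K(X^T)$. By Lemma \ref{bowen}(a), the last set has dimension at most $2\delta(b)$. There are only countably many choices of $X$, so both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Since $2\delta<1$, Proposition \ref{plateau} shows that the interior of $L$ is contained in $\cN$. In particular $[c_F,\infty)\subset\cN$. So $(3,\infty)\setminus\cN$ is a countable union of intervals $(a,b)$ with $3<a<b<4.6$. On each of them $D$ is constant, and $\delta(b)\le\min\{1/5,\frac23D(b)\}$ by \eqref{twothirds}.

All the assertions now follow from Proposition \ref{plateau}, because the values $\eta\le3$ contribute only sets of dimension zero. For the last assertion, take the intervals with $b\le3+\epsilon$.
\end{proof}

\subsection{Putting mass into $k^{-1}(\eta)$}

\begin{proposition}\label{mass}
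If $\eta\in\cN$ and $\eta>3$, then $\cH^{D(\eta)}(k^{-1}(\eta)\cap U)=\infty$ for every nonempty open interval $U$. In particular, $\eta\in L$.
\end{proposition}

\begin{proof}
Put $s=D(\eta)\in(0,1)$ and $Z=k^{-1}(\eta)\cap[0,1]$. We first prove that $\cH^s(Z)>0$. By Proposition \ref{plateau}, at least one of the following two cases occurs.

\smallskip
\emph{Case 1: $D(t)<s$ for all $t<\eta$.}
We show that $\cH^s(K_\eta)>0$ by Falconer's argument for sub-self-similar sets \cite{Fa2}. Suppose that the measure is zero. By \eqref{sep} and compactness, $K_\eta$ is covered by finitely many intervals $I(w)$, $w\in\mathcal W$, with $\sum_{w\in\mathcal W}q(w)^{-2s}<1$. The same inequality holds with some $s'<s$ in place of $s$.

As $K_\eta$ is invariant under the Gauss map, it is covered by the intervals $I(w_1\cdots w_j)$ with $w_i\in\mathcal W$. By \eqref{dist}, the $s'$-sums of these covers tend to zero as $j\to\infty$. So $HD(K_\eta)\le s'$, a contradiction.

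On $K_\eta$ we have $k\le\eta$. The set $k^{-1}((-\infty,\eta))$ is a countable union of sets of dimension less than $s$, so it has zero $\cH^s$-measure. Therefore $\cH^s(Z)>0$.

\smallskip
\emph{Case 2: $D(t)>s$ for all $t>\eta$.}
We insert words into the expansions as in \cite{MV1}, but we keep track of the mass. Take $t_j\downarrow\eta$. By Corollary \ref{carries}, there are $n_j$ with $D_u(Y(t_j,n_j))>s$. Let $\cB_j$ be the set of loops given by Lemma \ref{loops} for this $s$.

Since $D_u(Y(t_j,n_j))>D(\eta)$, this subhorseshoe is not contained in $\Sigma_\eta$. So $\Gamma(t_j,n_j)$ has a loop $z_j$ containing a position at which $\lambda_i>\eta$, whatever surrounds $z_j$. After appending ones, we may assume that $z_j$ ends with $1^{2n_{j+1}}$.

Let $N_1,N_2,\dots$ be positive integers, to be chosen below. Consider the numbers
$$\alpha=[0;1^{2n_1},W_1,z_1,W_2,z_2,\dots],$$
where $W_j$ is any concatenation of $N_j$ words of $\cB_j$. Call $W_jz_j$ the $j$-th stage. In this stage all the values $\lambda_i$ are less than $t_j$, and one of them exceeds $\eta$. Hence $k(\alpha)=\eta$.

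Choose the words forming the $W_j$ independently, taking $w\in\cB_j$ with probability proportional to $(2q(w))^{-2s}$. This probability is at most $\frac12(2q(w))^{-2s}$. Let $\mu$ be the distribution of $\alpha$.

Let $W$ be a prefix of one of these expansions that ends in stage $j$. It is made of at least $N_1+\dots+N_{j-1}$ complete random words, the fixed words $1^{2n_1},z_1,\dots,z_{j-1}$, and a prefix of $z_j$ or of a word of $\cB_j$. By \eqref{dist}, $q(W)$ is at most the product of the numbers $2q(\cdot)$ over these pieces. Therefore
$$\mu(I(W))\le2^{-(N_1+\dots+N_{j-1})}\,R_j\,q(W)^{-2s},$$
where $R_j$ depends on $n_1,z_1,\dots,z_j$ and $\cB_j$, but not on the $N_i$.

Choose $N_{j-1}$ so that $2^{N_{j-1}}\ge R_j$, for each $j\ge2$. Then $\mu(I(W))\le Cq(W)^{-2s}$ for all $W$, with a constant $C$. All entries are at most $t_1$, so \eqref{sep} gives $\mu(V)\le C'(\diam V)^s$ for every interval $V$. The mass distribution principle yields $\cH^s(Z)>0$.

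\smallskip
We finish with a zero-infinity argument; compare \cite{BDK}. Since $k$ is invariant under integer translations, we may assume that $U$ contains an interval $I(w)$. As $v$ runs over the words of length $j$, the sets $\psi_{wv}(Z)$ are disjoint Borel subsets of $k^{-1}(\eta)\cap U$. By \eqref{dist},
\begin{align*}
\cH^s(k^{-1}(\eta)\cap U)&\ge(4q(w))^{-2s}\,\cH^s(Z)\sum_v|I(v)|^s\\
&\ge(4q(w))^{-2s}\,\cH^s(Z)\,\big(\max_v|I(v)|\big)^{s-1},
\end{align*}
where we used $\sum_v|I(v)|=1$. As $s<1$, the right-hand side tends to infinity with $j$.
\end{proof}

\subsection{The local dimension}

The next proof follows the construction of subsets of $L$ in \cite{M1}.

\begin{proposition}\label{local}
If $\eta\in\cN$ and $\eta>3$, then $d_{loc}(\eta)=d(\eta)$.
\end{proposition}

\begin{proof}
The inequality $\le$ follows from the continuity of $d$. For the converse, fix $\epsilon>0$ and $0<s<D(\eta)$. Take a noble sequence $\theta=\overline1\,W\,\overline1$ with $|m(\theta)-\eta|<\epsilon$ and $D(m(\theta))>s$. By continuity of $D$ and Corollary \ref{carries}, there are $c\in(3,m(\theta))$ and $n$ with $D_u(Y(c,n))>s$. Let $\cB$ be given by Lemma \ref{loops}.

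For $J\ge2n$ and infinite concatenations $\omega,\omega'$ of words of $\cB$, put
$$\theta_{\omega,\omega'}=(\omega')^T\,1^J\,W\,1^J\,\omega.$$
Outside $W$ we have $\lambda_i<c$. Inside $W$ the values $\lambda_i$ are within $2^{1-J}$ of those of $\theta$. So for large $J$, the number $m(\theta_{\omega,\omega'})$ is the maximum of $\lambda_i$ over the positions of $W$, and it lies in $(\eta-\epsilon,\eta+\epsilon)$.

If we stop $\omega$ and $\omega'$ after finitely many words and continue with ones, we obtain noble sequences whose Markov values converge to $m(\theta_{\omega,\omega'})$. So this number belongs to $\cN$, and therefore to $L$ by Proposition \ref{mass}.

For each position $i$ of $W$, the set of pairs $(\omega,\omega')$ whose maximum is attained at $i$ is closed. One of these finitely many sets has nonempty interior, so it contains a product of cylinders. Hence there are an integer $a$ and words $v,v'$ such that
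$$a+\psi_v(K(\cB))+\psi_{v'}(K(\cB))\subset L\cap(\eta-\epsilon,\eta+\epsilon).$$
By Theorem \ref{formula}, this set has dimension at least $\min\{1,2s\}$. Let $s\to D(\eta)$, and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\cN$ is closed, Proposition \ref{plateau} shows that (i) and (iv) are equivalent. By Propositions \ref{mass} and \ref{local}, (i) implies (iii) and (v). Clearly (iii) implies (ii).

Suppose that (i) fails. Then (ii) fails by Theorem \ref{gap}. For $b>\eta$ close to $\eta$, Proposition \ref{plateau} and \eqref{twothirds} give
$$d_{loc}(\eta)\le2\delta(b)\le\min\{2/5,\tfrac43D(\eta)\}<d(\eta),$$
so (v) fails as well.
\end{proof}

\appendix

\section{A lower bound for $D$}\label{app}

Here we prove \eqref{twothirds}. For $t>3.8$ it follows from $D(t)\ge D(\sqrt{12})\ge1/2$. On $[3+3/32,3.8]$ the function $\delta$ is constant and $D$ is non-decreasing. So it is enough to consider $t=3+\epsilon$ with $0<\epsilon\le3/32$.

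Let $\phi=(1+\sqrt5)/2$ and $\beta=\phi^{-2}$, and let $F_n$ be the Fibonacci numbers, with $F_1=F_2=1$. Let $n_0$ be the least integer with $0.35\,\beta^{n_0}\le\epsilon$. Since $\epsilon<0.35\,\beta$, we have $n_0\ge2$. Since $\beta>0.35$, minimality gives $\beta^{n_0}>\epsilon$. Consider the words $w_n=(1^n,2,2)$ with $n\ge n_0$.

We claim that every bi-infinite concatenation of these words lies in $\Sigma_t$. By symmetry, it suffices to look at the first $2$ of a pair that lies between the runs $1^n$ and $1^{n'}$. The identity $[0;2,y]+[0;1,1,y]=1$ shows that the value there is
$$3+[0;1^n,z]-[0;1^{n'+2},z'],\qquad z,z'\in(2,2.4).$$
For $z\in(2,2.4)$ we have
$$\big|[0;1^n,z]-[0;\overline1]\big|=\frac{z-\phi}{(F_{n+1}z+F_n)(F_{n+1}\phi+F_n)}\le\frac{z-\phi}{\phi^{2n+2}}<0.3\,\beta^n.$$
So the value is at most $3+0.3(1+\beta^2)\beta^{n_0}<3+0.35\,\beta^{n_0}\le t$, as claimed.

The numbers $[0;w_{n_1},w_{n_2},\dots]$ lie in $[0,2/3]$. On this interval,
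$$|\psi_{w_n}'|^{-1/2}\le(5F_{n+1}+2F_n)+\tfrac23(2F_{n+1}+F_n)\le6\phi^n.$$
The last inequality holds for $n=2$ and $n=3$, hence for all $n\ge2$ by the Fibonacci recurrence.

Put $s=\frac32\delta(t)$. Then $s\le1/4$ and $(\epsilon/6)^s=2^{-3/2}$. Therefore
$$\sum_{n\ge n_0}\inf_{[0,2/3]}|\psi_{w_n}'|^s\ge\frac{(\beta^{n_0}/36)^s}{1-\beta^s}>\frac{2^{-3/2}}{6^s(1-\beta^s)}\ge\frac{2^{-3/2}}{6^{1/4}(1-\beta^{1/4})}>\frac{0.353}{0.335}>1.$$
Some finite set $\cB$ of words $w_n$ still has sum greater than $1$. By \eqref{ifs},
$$D(t)\ge HD(K(\cB))\ge\tfrac32\delta(t).$$

\end{document}
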